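\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\eps}{\varepsilon}

\title[The Laplace spectrum: an elementary proof]{An elementary approach to the
Laplace spectrum on conformally compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charalambous and Rowlett bounded the $\cL^p$ spectrum of the Laplacian on a
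conformally compact manifold, from inside and from outside, by parabolic
regions. We give a short, self-contained proof of both inclusions for all
$1\le p\le\infty$. It uses no wave equation, heat kernel estimate, curvature
comparison or normal form for the metric. The main step is one integration by
parts against a weight built from a test function.
\end{abstract}

\maketitle

\section{Introduction}

Conformal compactification originates in Penrose's work on general relativity
\cite{Pen}, and it became a basic tool of conformal geometry through Fefferman
and Graham \cite{FG}. The setting is as follows. Let $(\overline M,\bar g)$ be a
smooth, compact, connected Riemannian manifold of dimension $n+1\ge2$, with
interior $M$ and nonempty, possibly disconnected, boundary $Y$. Let $\rho\ge0$
be a smooth function vanishing exactly on $Y$, with $d\rho\ne0$ there. The
complete metric $g=\rho^{-2}\bar g$ on $M$ is called \emph{conformally compact}.
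We write $|d\rho|$ for the $\bar g$-length of $d\rho$, and set
\[ \alpha_0=\min_Y|d\rho|,\qquad \alpha_1=\max_Y|d\rho|. \]

Let $\Delta\ge0$ be the Laplacian of $g$. The heat semigroup defines a
realization $\Delta_p$ on $\cL^p=\cL^p(M,g)$ for $1\le p<\infty$, and
$\Delta_\infty$ is the transpose of $\Delta_1$. We denote the spectrum of
$\Delta_p$ by $\sigma_p$, and put $\lambda_1=\min\sigma_2$. Mazzeo \cite{Maz}
proved that the essential spectrum of $\Delta_2$ is $[n^2\alpha_0^2/4,\infty)$.
Thus $\lambda_1$ either equals $n^2\alpha_0^2/4$ or is a smaller, isolated
eigenvalue of finite multiplicity. It is positive, since an $\cL^2$ harmonic
function is constant and $M$ has infinite volume.

The dependence of the spectrum on $p$ is tied to volume growth. There is no
dependence for Schr\"odinger operators on euclidean space, by Hempel and Voigt
\cite{HV}, nor for the Laplacian under a lower Ricci bound and uniformly
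subexponential growth, by Sturm \cite{Stu}. On hyperbolic space, Davies, Simon
and Taylor \cite{DST} found that the spectrum is a region of the form
\[ P(\lambda,a)=\{\lambda+z^2:\ |\Ima z|\le a\}, \]
with $a$ depending on $p$. Note that $P(\lambda,0)=[\lambda,\infty)$, while for
$a>0$
\begin{equation}\label{eq:P}
P(\lambda,a)=\Big\{\xi+i\eta:\ \xi\ge\lambda-a^2+\frac{\eta^2}{4a^2}\Big\}.
\end{equation}
Taylor \cite{Tay} used the wave equation to confine the spectrum to such a
region on manifolds of bounded geometry. Charalambous and Lu \cite{CL} extended
this to manifolds with Ricci curvature bounded below.

For conformally compact manifolds, Charalambous and Rowlett \cite{CR} obtained
the following results. Our purpose is to prove them more simply.

\begin{thm}\label{th1}
The $\cL^1$ spectrum satisfies
\[ \Big\{\xi+i\eta:\ \xi\ge\frac{\eta^2}{n^2\alpha_1^2}\Big\}\subset\sigma_1
\subset\Big\{\xi+i\eta:\ \xi\ge\frac{\eta^2}{n^2\alpha_1^2}
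-\frac{n^2\alpha_1^2}{4}+\lambda_1\Big\}. \]
\end{thm}

\begin{cor}\label{cor1}
If $\alpha_0=\alpha_1$ and $\Delta_2$ has no isolated eigenvalue of finite
multiplicity, then both inclusions are equalities.
\end{cor}

\begin{cor}\label{cor2}
The exponential rate of volume growth of $M$ (Definition \ref{def:vol}) equals
$n\alpha_1$.
\end{cor}

Theorem \ref{th1} is contained in the case $p=1$ of the main theorem.

\begin{thm}\label{th2}
Let $1\le p\le\infty$ and $\theta=|\frac1p-\frac12|$. Then
\[ \bigcup_{A\in|d\rho|^2(Y)}P\Big(\frac{n^2A}{4},\,n\sqrt A\,\theta\Big)
\ \subset\ \sigma_p\ \subset\ P(\lambda_1,\,n\alpha_1\theta). \]
\end{thm}

For $p\ne2$, formula \eqref{eq:P} gives the inner and outer regions in the form
used in \cite{CR}:
\[ \xi\ge\frac{\eta^2}{An^2(1-\frac2p)^2}+\frac{An^2}{p}\Big(1-\frac1p\Big),
\qquad
\xi\ge\lambda_1-\frac{n^2\alpha_1^2(\frac2p-1)^2}{4}
+\frac{\eta^2}{n^2\alpha_1^2(\frac2p-1)^2}. \]
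Their theorem on eigenvalues also follows from our argument, in this form.

\begin{thm}\label{th3}
If $1\le p\le r\le\infty$, every eigenvalue of $\Delta_p$ is an eigenvalue of
$\Delta_r$. In particular, for $p<2$ the eigenvalues of $\Delta_p$ lie in
$\sigma_2$.
\end{thm}

In \cite{CR} the outer inclusion is deduced from a volume bound, obtained by
Sturm's comparison argument, and from the theorem of \cite{CL}. That theorem
rests on Gaussian heat kernel bounds, resolvent kernel estimates and finite
propagation speed. Here the volume bound comes from slicing a ball by the level
sets of $\rho$. The theorem of \cite{CL} is replaced by an integration by parts
and H\"older's inequality, which give the right parabola for each $p$ directly.
For the inner inclusion we keep the plan of \cite{CR}: powers of $\rho$,
followed by interpolation. We move the exponent instead of cutting off in
$\rho$, and we do not need Borthwick's normal form \cite{Bor}. The seven error
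terms of \cite{CR} then reduce to one line.

The devices we combine are classical. Exponential weights go back to Combes and
Thomas \cite{CT} and Agmon \cite{Ag}, and were applied to $\cL^p$ spectra, with
small exponents, in \cite{HV,Stu}. Building the weight from a test function is
the idea behind Rubio de Francia's extrapolation theorem \cite{RdF}. The
interpolation step follows \cite{HV,Cha}. The rescaled charts in
\S\ref{s:construction} are a version of Lee's M\"obius charts \cite{Lee}, and
\eqref{eq:logrho} is familiar from the quasihyperbolic metric \cite{GP}.

\subsection{Organization and outline}
We prove the inner inclusion in \S\ref{s:construction}, and the outer inclusion
and the corollaries in \S\ref{s:resolvent}. Theorem \ref{th3} is proved in
\S\ref{s:eigen}, and \S\ref{s:conclude} contains final remarks. Besides the
basic properties of $\Delta_p$ recalled below, we take for granted only
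textbook analysis, such as Weyl's lemma, Young's inequality and the
Riesz--Thorin theorem. Mazzeo's theorem serves only to describe $\lambda_1$.

\section{Construction of approximate eigenfunctions}\label{s:construction}

Integrals, gradients, the distance $d$ and the balls $B(x,R)$ refer to $g$. We
write $\lesssim$ for an inequality up to a constant, which may depend on $M$,
the exponents and the spectral parameter $\zeta$, but not on the functions or
points involved.

The following facts hold on every complete manifold; see
\cite[\S\S1.3--1.4]{Dav} and \cite{Str}. The operator $\Delta_2$ is
self-adjoint, with domain $\{u\in\cL^2:\Delta u\in\cL^2\}$ and form domain
$H^1$. Each $\Delta_p$ acts as the distributional Laplacian. If $p<\infty$ and
$\frac1p+\frac1q=1$, then $\Delta_q$ is the transpose of $\Delta_p$ for the
bilinear pairing $\int fh$. Hence $\sigma_p=\sigma_q$, and it suffices to prove
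Theorem \ref{th2} for $p\le2$. Finally, the operators $G=(\Delta_p+1)^{-1}$
agree on intersections of $\cL^p$ spaces. Writing $u=G(\Delta u+u)$, we get
\begin{equation}\label{eq:dom}
u\in\Dom\Delta_p\ \text{ and }\ u,\Delta u\in\cL^r
\quad\Longrightarrow\quad u\in\Dom\Delta_r .
\end{equation}

We first record the usual interior elliptic estimate in a uniform version.
Cover $\overline M$ by finitely many charts, and around $x\in M$ use the
rescaled coordinates $z\mapsto x+c\rho(x)z$, $|z|<1$, with $c>0$ small and
fixed. On this ball $\rho/\rho(x)\in[\frac12,2]$, and $g$ has matrix
$c^2(\rho(x)/\rho)^2\,\bar g_{ij}$. This matrix, its inverse and their
$z$-derivatives are therefore bounded independently of $x$. Fix
$\delta\in(0,1)$ so that $B(x,\delta)\subset\{|z|<\frac12\}$ for all $x$. On
$B(x,\delta)$, distance and volume are uniformly comparable to the euclidean
ones. In particular $1\lesssim\Vol B(x,\delta)\lesssim1$. Put
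\[ \cA u(x)=\int_{B(x,\delta)}|u|. \]

\begin{lem}\label{le:local}
Let $\zeta\in\C$ and $1\le q\le\infty$. If $u\in\cC^\infty(M)$ and
$f=(\Delta-\zeta)u$, then
\[ \|u\|_q\lesssim\|\cA u\|_q+\|f\|_q. \]
In particular, $u$ is bounded if $f$ is bounded and $u\in\cL^p$ for some
$p\ge1$.
\end{lem}

\begin{proof}
We use Levi's parametrix. In the chart around $x$, take the standard fundamental
solution of $-\sum g^{ij}(0)\partial_i\partial_j$, and cut it off to a function
$E$ supported in $B(x,\frac{\delta}{n+2})$. Then $E$ and $\partial E$ are
$O(|z|^{-n})$, while $\partial^2E=O(|z|^{-n-1})$. Since
$g^{ij}(z)-g^{ij}(0)=O(|z|)$, the formal transpose of $\Delta-\zeta$ with respect
to $dz$ maps $E$ to the Dirac mass at $0$ plus $O(|z|^{-n})$. Pairing with $u$
gives
\[ |u|\lesssim T|u|+T|f|,\qquad
Tv(x)=\int_{B(x,\frac{\delta}{n+2})}d(x,y)^{-n}\,v(y)\,dy. \]
By iteration, $|u|\lesssim T^{n+2}|u|+\sum_{j=1}^{n+2}T^j|f|$. The function
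$|z|^{-n}\mathbf 1_{|z|<1}$ lies in $\cL^{(n+2)/(n+1)}(\R^{n+1})$, so its
$(n+2)$-fold convolution is bounded by Young's inequality. Hence
$T^{n+2}|u|\lesssim\cA u$. The kernel of $T$ is symmetric and $T1\lesssim1$, so
$T$ is bounded on $\cL^q$. This proves the estimate. The last assertion follows
from $\|\cA u\|_\infty\lesssim\|u\|_p$.
\end{proof}

For $\zeta\notin\sigma_p$ we write $R_p=(\Delta_p-\zeta)^{-1}$.

\begin{lem}\label{le:transfer}
Let $p,r\in[1,2]$.
\begin{enumerate}
\item[(a)] If $\zeta\notin\sigma_p$ and $\|R_pf\|_r\lesssim\|f\|_r$ for
$f\in\cC_c^\infty(M)$, then $\zeta\notin\sigma_r$.
\item[(b)] If $p\le r$, then $\sigma_r\subset\sigma_p$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By density, $R_p$ agrees on $\cL^p\cap\cL^r$ with a bounded operator $R$ on
$\cL^r$, and the resolvent identities $R-G=(\zeta+1)GR=(\zeta+1)RG$ extend to
$\cL^r$. They say that $R$ is a two-sided inverse of $\Delta_r-\zeta$.

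(b) Let $q$ be conjugate to $p$, and let $\zeta\notin\sigma_p=\sigma_q$. For
$h\in\cC_c^\infty(M)$, the function $R_ph\in\cL^p$ is smooth, and it is bounded
by Lemma \ref{le:local}. So it lies in $\cL^q$, and $R_ph=R_qh$ by
\eqref{eq:dom}. Transposing, $R_qf=R_pf$ for all $f\in\cL^p\cap\cL^q$. Since
$p\le r\le q$, the Riesz--Thorin theorem gives the bound required in (a).
\end{proof}

\begin{proof}[Proof of the inner inclusion in Theorem \ref{th2}]
Let $p\le2$ and $A=|d\rho|^2(y_0)$, with $y_0\in Y$. Since
$s(n-s)=\frac{n^2}4-(s-\frac n2)^2$, every point of $P(n^2A/4,n\sqrt A\,\theta)$
has the form
\[ \zeta=As_0(n-s_0),\qquad \Rea s_0=n/r,\quad p\le r\le2. \]
By Lemma \ref{le:transfer}(b), it is enough to show that $\zeta\in\sigma_r$.

Given $\eps\in(0,1)$, choose $\beta\in\cC^\infty(\overline M)$ with
$\beta(y_0)=1$, supported where $\big||d\rho|^2-A\big|<\eps$. Let
$u=\rho^s\beta$, where $s=s_0+\tau$ and $0<\tau<1$. The conformal change formula
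$\Delta u=\rho^2\Delta_{\bar g}u+(n-1)\rho\,\bar g(d\rho,du)$ gives
\[ \Delta u=s(n-s)\,|d\rho|^2\,u+O(\rho^{1+n/r}), \]
uniformly in $\tau$. The volume form of $g$ is $\rho^{-n-1}$ times that of
$\bar g$, so $\rho^\gamma\in\cL^r$ exactly when $\gamma>n/r$. Thus $u$ and
$\Delta u$ lie in $\cL^2\cap\cL^r$, and $u\in\Dom\Delta_r$ by \eqref{eq:dom}.
Moreover,
\[ \|(\Delta-\zeta)u\|_r\lesssim(\eps+\tau)\|u\|_r+C_\beta, \]
with $C_\beta$ independent of $\tau$. As $\tau\to0$ we have $\|u\|_r\to\infty$,
because $\rho^{-1}$ is not $\bar g$-integrable near $y_0$. Since $\eps$ is
arbitrary, $\Delta_r-\zeta$ has no bounded inverse.
\end{proof}

\section{The resolvent set}\label{s:resolvent}

We begin with the growth of balls.

\begin{Def}\label{def:vol}
The exponential rate of volume growth $\kappa$ is the infimum of the numbers $k$
for which $\Vol B(y,R)\le C_k\,e^{kR}\Vol B(y,1)$ for all $y\in M$ and $R\ge1$.
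\end{Def}

\begin{prop}\label{prop:vol}
For each $L>\alpha_1$ we have $\Vol B(y,R)\lesssim R\,e^{nLR}$, uniformly in
$y\in M$ and $R\ge1$.
\end{prop}

\begin{proof}
Choose $t_0>0$ so that $\{\rho\le t_0\}$ is a collar $[0,t_0]\times Y$, with
first coordinate $t=\rho$, on which $|d\rho|\le L$. The $g$-length of
$d\log\rho$ is $|d\rho|$, so $\log\min(\rho,t_0)$ is $L$-Lipschitz on $(M,g)$.
It differs from $\log\rho$ by a bounded function, whence
\begin{equation}\label{eq:logrho}
|\log\rho(x)-\log\rho(x')|\le L\,d(x,x')+C\qquad(x,x'\in M).
\end{equation}
Let $x\in B(y,R)$ and $\rho(x)=t\le t_0$. By \eqref{eq:logrho}, a minimizing unit
speed geodesic $\gamma$ from $x$ to $y$ has $\bar g$-length
\[ \int_0^{d(x,y)}\rho(\gamma(\tau))\,d\tau\lesssim\int_0^Rte^{L\tau}\,d\tau
\lesssim te^{LR}. \]
So the slice $B(y,R)\cap\{\rho=t\}$ has $\bar g$-diameter $\lesssim te^{LR}$, and
hence measure $\lesssim(te^{LR})^n$ as a subset of $Y$. Again by
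\eqref{eq:logrho}, the slice is empty unless $|\log(t/\rho(y))|\le LR+C$. Since
$\{\rho\ge t_0\}$ has finite volume,
\[ \Vol B(y,R)\lesssim1+\int_{|\log(t/\rho(y))|\le LR+C}(te^{LR})^n\,
\frac{dt}{t^{n+1}}\lesssim R\,e^{nLR}. \qedhere \]
\end{proof}

In particular $1\lesssim\Vol B(y,\delta)\le\Vol B(y,1)\lesssim1$, and
$0\le\kappa\le n\alpha_1$. For each $b>\kappa$ we obtain, uniformly in $y$,
\begin{equation}\label{eq:int}
\int_Me^{-b\,d(x,y)}\,dx=b\int_0^\infty e^{-bR}\Vol B(y,R)\,dR\lesssim1.
\end{equation}

The parabola enters through the next lemma.

\begin{lem}\label{le:weight}
Let $a>0$ and $\zeta=\xi+i\eta\notin P(\lambda_1,a)$. Let $w=e^\phi$ be bounded,
where $\phi$ is real and $a$-Lipschitz. Then
\[ \|w\,R_2f\|_2\lesssim\|wf\|_2\qquad(f\in\cL^2), \]
with a constant independent of $w$.
\end{lem}

\begin{proof}
Note that $\zeta\notin\sigma_2$, as $\sigma_2\subset[\lambda_1,\infty)$. Let
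$u=R_2f$, and for $t\in\R$ put $v=w^{1+it}u$. Both $v$ and $w^2u$ lie in $H^1$.
Expanding $|\nabla v|^2=w^2|\nabla u+(1+it)u\nabla\phi|^2$, we find
\[ |\nabla v|^2=\Rea\big[(1-it)\,\nabla u\cdot\nabla(w^2\bar u)\big]
+(1+t^2)\,|\nabla\phi|^2\,|wu|^2. \]
Integrate by parts, using $\Delta u=\zeta u+f$ and $|v|=|wu|$. This gives
\[ \lambda_1\|wu\|_2^2\le\|\nabla v\|_2^2
\le\big(\xi+t\eta+(1+t^2)a^2\big)\|wu\|_2^2+\sqrt{1+t^2}\,\|wf\|_2\|wu\|_2. \]
With $t=-\eta/(2a^2)$ we obtain
\[ \Big(\lambda_1-a^2+\frac{\eta^2}{4a^2}-\xi\Big)\|wu\|_2
\le\sqrt{1+t^2}\,\|wf\|_2, \]
and the factor on the left is positive by \eqref{eq:P}.
\end{proof}

We now choose the weight. The conclusion is the special case of \cite{Tay,CL}
that is quoted in \cite{CR}.

\begin{prop}\label{prop:outer}
For $1\le p\le2$ and $\theta=\frac1p-\frac12$, we have
$\sigma_p\subset P(\lambda_1,\kappa\theta)$.
\end{prop}

\begin{proof}
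This is clear for $p=2$, so let $p<2$, with conjugate exponent $q$. Given
$\zeta\notin P(\lambda_1,\kappa\theta)$, fix $b>\kappa$ with
$\zeta\notin P(\lambda_1,b\theta)$. Let $f\in\cC_c^\infty(M)$ and $u=R_2f$, a
smooth function. To estimate $\|\cA u\|_q$, take $0\le h\in\cC_c^\infty(M)$ with
$\|h\|_p=1$, and set
\[ W(x)=\int_Me^{-b\,d(x,y)}\,h(y)^p\,dy. \]
Then $0<W\le1$, and $\log W$ is $b$-Lipschitz by the triangle inequality. So
Lemma \ref{le:weight} applies to $w=W^\theta$. Also $\|W\|_1\lesssim1$ by
\eqref{eq:int}, and H\"older's inequality on $B(x,\delta)$ gives
$\cA h\lesssim W^{1/p}=wW^{1/2}$. We apply in turn Fubini's theorem, the
Cauchy--Schwarz inequality, Lemma \ref{le:weight}, and H\"older's inequality
with $\frac12=\theta+\frac1q$:
\[ \int h\,\cA u=\int|u|\,\cA h\lesssim\|wu\|_2\,\|W\|_1^{1/2}
\lesssim\|wf\|_2\le\|W\|_1^{\theta}\,\|f\|_q\lesssim\|f\|_q. \]
The constants do not depend on $h$, so $\|\cA u\|_q\lesssim\|f\|_q$. By Lemma
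\ref{le:local}, $\|R_2f\|_q\lesssim\|f\|_q$. Since $R_2$ is its own transpose,
duality gives $\|R_2f\|_p\lesssim\|f\|_p$ for all $f\in\cC_c^\infty(M)$. Hence
$\zeta\notin\sigma_p$ by Lemma \ref{le:transfer}(a).
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{th1} and \ref{th2} and the
corollaries]
As $\kappa\le n\alpha_1$, Proposition \ref{prop:outer} gives the outer inclusion
in Theorem \ref{th2}. Taking $p=1$ and $A=\alpha_1^2$ gives Theorem \ref{th1}.
Under the hypotheses of Corollary \ref{cor1} we have
$\lambda_1=n^2\alpha_1^2/4$, so the two regions coincide. For Corollary
\ref{cor2} we compare parabolas, as in \cite{CR}. We have shown that
\[ P(n^2\alpha_1^2/4,\,n\alpha_1/2)\subset\sigma_1\subset P(\lambda_1,\kappa/2). \]
Thus $\kappa>0$, and letting $\eta\to\infty$ in \eqref{eq:P} yields
$\kappa\ge n\alpha_1$.
\end{proof}

\section{Eigenvalues}\label{s:eigen}

In \cite{CR}, eigenfunctions are bounded by means of heat kernel estimates.
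Lemma \ref{le:local} is enough for this.

\begin{proof}[Proof of Theorem \ref{th3}]
An eigenfunction of $\Delta_p$ is smooth, and it is bounded by Lemma
\ref{le:local} with $f=0$. It therefore lies in $\cL^r$ for every $r\ge p$, and
in $\Dom\Delta_r$ by \eqref{eq:dom}.
\end{proof}

\section{Concluding remarks}\label{s:conclude}

The proof shows where each feature of the outer region comes from. Each value
of $t$ in Lemma \ref{le:weight} handles a half-plane, and the lines bounding
these half-planes are the tangents of the parabola. The width $\kappa\theta$
appears because $W$ must decay at a rate $b>\kappa$ to be integrable, while
H\"older's inequality calls for the weight $W^\theta$. Lemma \ref{le:weight}
holds on any complete manifold. The conformal boundary is used only for the
uniform charts, the volume bound and the functions $\rho^s\beta$.

\end{document}
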